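\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\ii}{\mathrm{i}}
\newcommand{\des}{\operatorname{des}}
\newcommand{\exc}{\operatorname{exc}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Real zeros of the Ehrhart $h^*$-polynomials of hypersimplices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that for all $n\ge200$ and all $k$, the $h^*$-polynomial of the hypersimplex $\Delta_{k,n}$ has only simple negative zeros. Together with Ferroni's computer verification for $n\le200$, this shows that every hypersimplex has a real-rooted $h^*$-polynomial. So Ferroni's real-rootedness conjecture and the unimodality conjecture of De Loera, Haws and K\"oppe hold for all uniform matroids. We also prove real-rootedness for all but finitely many half-open hypersimplices, whose $h^*$-polynomials count descents in permutations with a given number of excedances.
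\end{abstract}

\section{Introduction}

For integers $0<k<n$, the \emph{hypersimplex}
$$\Delta_{k,n}=\{x\in[0,1]^n\mid x_1+\dots+x_n=k\}$$
is the base polytope of the uniform matroid of rank $k$ on $n$ elements. It has dimension $n-1$, and its normalized volume is an Eulerian number. Let $i(\Delta_{k,n},m)$ count the lattice points of $m\Delta_{k,n}$. The \emph{$h^*$-polynomial} is defined by
$$\sum_{m\ge0}i(\Delta_{k,n},m)t^m=\frac{h^*(t)}{(1-t)^n}.$$
Katzman \cite{kat} expressed its coefficients as alternating sums.

For $k>1$, the \emph{half-open hypersimplex} $\Delta'_{k,n}$ is $\Delta_{k,n}$ without the facet $x_n=1$. We set $\Delta'_{1,n}=\Delta_{1,n}$. Write $\des$ and $\exc$ for the numbers of descents and excedances of a permutation. The following was conjectured by Stanley.

\begin{theorem}[Li \cite{li}]\label{li}
The $h^*$-polynomial of $\Delta'_{k,n}$ is $\sum t^{\des(\sigma)}$, summed over all $\sigma\in\mathfrak S_{n-1}$ with $\exc(\sigma)=k-1$.
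\end{theorem}

Han and Josuat-Verg\`es \cite{hjv} gave a colored version. Kim \cite{kim} proved an interpretation for the closed hypersimplex conjectured by Early, and Jiang \cite{jiang} refined it.

Less is known about the shape of these polynomials. De Loera, Haws and K\"oppe \cite{dhk} conjectured that every matroid base polytope has a unimodal $h^*$-vector. Ferroni \cite{fer} conjectured that its $h^*$-polynomial is real-rooted, and he verified this by computer for all hypersimplices with $n\le200$ \cite[Section 1]{fer}. Fu \cite{fu} has shown that real-rootedness fails for some matroids. For hypersimplices it was proved for $k=2$ by Ferroni, Jochemko and Schr\"oter \cite{fjs}. Adiprasito and Zhang \cite{az} proved it for $k=3$, and for each fixed $k$ when $n$ is large in terms of $k$ (we follow the account in \cite{fu}). Our main theorem covers all $k$ at once. Since $\Delta_{k,n}\cong\Delta_{n-k,n}$ and $\Delta_{1,n}$ is a unimodular simplex, we may assume $2\le k\le n/2$.

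\begin{theorem}\label{main}
Let $n\ge200$ and $2\le k\le n/2$. The $h^*$-polynomial of $\Delta_{k,n}$, which has degree $n-\lceil n/k\rceil$, has only simple negative zeros.
\end{theorem}

Ferroni's computation covers the remaining $n$. We use it only here, and have not repeated it.

\begin{corollary}\label{all}
The $h^*$-polynomial of every hypersimplex is real-rooted. In particular, its coefficients are log-concave and unimodal.
\end{corollary}

For small $n$ the zeros need not be simple: $\Delta_{2,4}$ gives $(1+t)^2$. The same method applies to the polynomials of Theorem~\ref{li}.

\begin{theorem}\label{half}
There is an absolute constant $n_0$ such that, for all $n\ge n_0$ and all $0<k<n$, the polynomial
$$\sum_{\substack{\sigma\in\mathfrak S_{n-1}\\ \exc(\sigma)=k-1}}t^{\des(\sigma)}$$
has only real zeros.
\end{theorem}

We do not compute $n_0$, and the half-open case remains open for $n<n_0$.

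As in \cite{fjs}, we look for points at which the polynomial alternates in sign. They are defined in Section 3. The sign is then read from one dominant term of the Ehrhart series (Section 4), from the first term of an inclusion-exclusion sum (Section 5), or from a contour integral for that sum (Section 6). The dominant term argument is classical, see \cite{hut}, and the integral is of N\"orlund--Rice type, see \cite{fs}. Theorem~\ref{half} is proved in Section 7.

\section{Background}

From now on $n\ge200$, $2\le k\le n/2$, $l=n-k$, and $c$ is an integer with $k\le c\le l$. We write $\ii=\sqrt{-1}$.

\subsection{Lattice points and reciprocity}

Let $L_c(q)$ be the number of $x\in\{0,\dots,q-1\}^n$ with coordinate sum $kq-c$. Then $i(\Delta_{k,n},q-1)=L_k(q)$. Inclusion-exclusion gives
\begin{equation}\label{ie}
L_c(q)=\sum_{i=0}^{k-1}(-1)^i\binom ni f_c\big((k-i)q\big),\qquad f_c(x)=\binom{x-c+n-1}{n-1}.
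\end{equation}
So $L_c$ is a polynomial with $L_c(0)=0$. The least positive integer at which it is nonzero is $q_c=\lceil c/k\rceil$.

Let $S_c(w)$ be the value of the rational function $\sum_{q\ge1}L_c(q)t^q$ at $t=-e^{-w}$. Since $f_c(-x)=(-1)^{n-1}f_{n-c}(x)$, reciprocity for rational series \cite[Proposition 4.2.3]{ec1} gives
\begin{equation}\label{rec}
S_c(-w)=(-1)^nS_{n-c}(w).
\end{equation}
Hence the polynomial $(1-t)^n\sum_qL_c(q)t^q$ has lowest degree $q_c$ and highest degree $n-q_{n-c}$. For $c=k$ it is $t\,h^*(t)$.

\subsection{Roots of unity}

Put $\mu=\frac12-\frac cn$ and
$$g(\zeta)=\frac{e^{-c\zeta}}{(1-e^{-\zeta})^n},\qquad \Lambda(\zeta)=\log\frac{\sinh(\zeta/2)}{\zeta/2},\qquad R(\zeta)=\zeta^ng(\zeta)=e^{n(\mu\zeta-\Lambda(\zeta))}.$$
Since $g(\zeta)=\sum_{x\ge0}f_c(x)e^{-x\zeta}$, formula (\ref{ie}) becomes
\begin{equation}\label{roots}
S_c(w)=\sum_{i=0}^{k-1}(-1)^i\binom ni\,\frac1j\sum_\theta g\Big(\frac{w+\ii\theta}j\Big),\qquad j=k-i,
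\end{equation}
where $\theta$ runs over the odd multiples of $\pi$ in $(-\pi j,\pi j]$. We also use
$$\beta(\zeta)=\frac{\zeta}{e^\zeta-1},\qquad \chi(\zeta)=c\zeta+n\beta(\zeta)=-\zeta g'(\zeta)/g(\zeta).$$
On the real line $\beta$ is decreasing and strictly convex, and $\beta(-y)=y+\beta(y)$.

\begin{lemma}\label{beta}
Let $\zeta=a+\ii b$ with $a\ge0$ and $0\le b\le\pi/2$. Then $\Re\beta(\zeta)\ge0$ and $-b/2\le\Im\beta(\zeta)\le0$. If $b\le\pi/10$, then also $\Im\beta(\zeta)\ge-b\beta(a)$.
\end{lemma}

\begin{proof}
Let $\varepsilon=1-\cos b$ and $D=|e^\zeta-1|^2=(e^a-1)^2+2e^a\varepsilon$. Then
\begin{align*}
D\Re\beta&=a(e^a\cos b-1)+be^a\sin b\ge(e^a-a)\varepsilon,\\
-D\Im\beta&=ae^a\sin b+b-be^a\cos b.
\end{align*}
The last expression is nonnegative because $\sin b\ge b\cos b$. It is at most $b(ae^a-e^a+1+e^a\varepsilon)\le bD/2$. The final claim follows from $e^a\varepsilon(1-2\beta(a))\le e^a-1-a$. This holds for $a\le1$ because $\beta(a)>1/2$, and for $a\ge1$ because $\varepsilon<0.05$.
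\end{proof}

\section{Proof of Theorem \ref{main} by alternating signs}

To each real $q\ge q_c+1$ we attach numbers $y\ge0$ and $u=k+\delta$ such that
\begin{equation}\label{saddle}
uq=c+\frac n{e^y-1}.
\end{equation}
Put $Y=qy$, so that $uY=\chi(y)$. If $k\le9$, we take $\delta=0$. If $k\ge10$, we let $y$ minimize
$$\Psi(q,y)=(kq-c)y+n\log\frac{1-e^{-qy}}{1-e^{-y}},$$
and take $\delta=n/(e^Y-1)$. The minimum is at the unique solution of
\begin{equation}\label{chord}
\frac{\beta(y)-\beta(Y)}{Y-y}=\frac{kq-c}{n(q-1)},
\end{equation}
and this equation is (\ref{saddle}). In both cases put
$$w=uy,\qquad r=q-\frac cu,\qquad \kappa=\frac{ne^{-y}}{r^2},\qquad z_0=w+\ii\pi,\qquad \Theta=n\arg z_0-\Im\log R(z_0/u).$$
Then $r\ge1$, $-\Theta$ is an argument of $g(z_0/u)$, and
\begin{equation}\label{kappa}
\kappa=\frac{w^2}ne^{2\Lambda(y)}=\frac{u(1-e^{-y})}r,\qquad \frac1\kappa=\frac ru+\frac{r^2}n.
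\end{equation}
When $2k=n$, all formulas are read as limits: $y=Y=1/u=0$, $\delta=\infty$, $r=q$ and $w=n/q$.

\begin{lemma}\label{mono}
The functions $y,w,\kappa$ of $q$ are continuous and nonincreasing, and $\Theta(q)\le\pi q$. As $q\to\infty$, both $y$ and $w$ tend to $0$, and $1/u$ has a limit that does not depend on $c$.
\end{lemma}

\begin{proof}
We have $\Theta=\pi c/u+n\arg(1-e^{-z_0/u})$ and $\arg(1-e^{-y-\ii b})\le b/(e^y-1)$ for $b\ge0$. So $\Theta\le\pi q$ by (\ref{saddle}). The rest is clear for $k\le9$.

Let $k\ge10$. By convexity the left side of (\ref{chord}) decreases in $q$ and in $y$. The right side is nondecreasing in $q$, so $y$ is nonincreasing. Next, $\min_y\Psi$ is a minimum of concave functions of $q$, and its derivative is $w$. So $w$ is nonincreasing, and so is $\kappa$ by (\ref{kappa}). As $q\to\infty$, equation (\ref{chord}) forces $y\to0$ and $(1-\beta(Y))/Y\to k/n$. Finally $1/u=Y/\chi(y)$.
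\end{proof}

We therefore allow $q=\infty$. The next three sections prove the following statements.

\begin{proposition}\label{outer}
If $Q>q_c$ is an integer with $\kappa(Q)>2$, then $(-1)^QS_c(w(Q))>0$.
\end{proposition}

\begin{proposition}\label{inner}
Let $c\in\{k,l\}$. If $\kappa(q)\le2$ and $\Theta(q)=\pi Q$ for an integer $Q$, then $(-1)^QS_c(w(q))>0$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main}]
Let $c\in\{k,l\}$ and $Q_c^*=\Theta(\infty)/\pi=n/2-n\mu/u(\infty)$. Note that $Q_k^*+Q_l^*=n$. Let $Q_1$ be the least integer above $q_c$ with $\kappa(Q_1)\le2$.

For integers $q_c<Q<Q_1$, put $w_Q=w(Q)$. For integers $Q_1\le Q\le Q_c^*$, put $w_Q=w(q)$, where $q\in[Q_1,\infty]$ is least with $\Theta(q)=\pi Q$. This $q$ exists and increases with $Q$, because $\Theta(Q_1)\le\pi Q_1$. So the $w_Q$ are nonnegative and nonincreasing, and $(-1)^QS_c(w_Q)>0$ by the two propositions.

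Use (\ref{rec}) to reflect the points found for $c=l$, replacing $Q$ by $n-Q$. We obtain a nonincreasing sequence of real points, indexed by all $Q$ with $q_k<Q<n-q_l$, at which $S_k$ has sign $(-1)^Q$. The sign of $S_k$ is $(-1)^{q_k}$ near $+\infty$ and $(-1)^{n-q_l}$ near $-\infty$. So $h^*$ has $n-q_k-q_l=n-\lceil n/k\rceil$ distinct negative zeros, and this number is its degree.
\end{proof}

\section{Proof of Proposition \ref{outer} by a dominant term}

In this section all parameters are evaluated at $Q$. Put $a_q=L_c(q)e^{-wq}$, so that $S_c(w)=\sum_q(-1)^qa_q$.

\subsection{The case $k\le9$}

Let $m=kQ-c\ge k$ and $m'=m+n$. Then $e^{-y}=m/m'$ and $\kappa=k^2(1/m-1/m')$. As $\kappa>2$, we have $k\ge3$. The sequence $b_q=f_c(kq)e^{-wq}$ is log-concave, and a union bound gives
$$1\ge\frac{a_q}{b_q}\ge1-n\Big(1+\frac{n-1}{9(q-1)}\Big)^{-q}\ge\begin{cases}0.62,&q=2,\\0.88,&q\ge3.\end{cases}$$
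From $1/m-1/m'>2/k^2$ we get
\begin{align*}
\frac{b_{Q+1}}{b_Q}&=\prod_{i=1}^k\frac{1+(i-1)/m'}{1+i/m}\le\Big(1+\frac1{m'}\Big)^k\prod_{i=1}^k\Big(1+\frac{2i}{k^2}\Big)^{-1},\\
\frac{b_{Q-1}}{b_Q}&=\prod_{i=1}^k\frac{1-(i-1)/m}{1-i/m'}\le\Big(1-\frac k{m'}\Big)^{-1}\prod_{i=1}^k\Big(1-\frac{2(i-1)}{k^2}\Big).
\end{align*}
For $3\le k\le9$, each bound is below $0.46$ and their sum is below $0.82$. If $Q=2$, then $m=k$, and both ratios are below $0.3$. So $a_q$ decreases as $q$ moves away from $Q$, and $(-1)^QS_c(w)\ge a_Q-a_{Q-1}-a_{Q+1}>0$.

\subsection{A local limit estimate}

For an integer $q\ge2$ and $y\ge0$, let $\xi$ take the value $i\in\{0,\dots,q-1\}$ with probability proportional to $e^{-iy}$. Let $\sigma^2$ be its variance and $V=n\sigma^2$. Let $P(m)$ be the probability that $n$ independent copies of $\xi$ have sum $m$.

\begin{lemma}\label{llt}
\begin{enumerate}
\item The variance increases with $q$ and decreases with $y$. It is at most $(q^2-1)/12$ and at most $1/(4\sinh^2\frac y2)$, and
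$$1\le\sigma^2\Big(4\sinh^2\frac y2+\frac{12}{q^2-1}\Big)\le\frac54.$$
\item For all $m$, we have $\sqrt{2\pi V}P(m)\le1.006(1+0.44/V)$.
\item Suppose $m=n\mathbb E\xi$ is an integer. Then $\sqrt{2\pi V}P(m)$ is at least $0.96$ if $V\ge26$, and at least $0.82$ if $V\ge8.3$.
\end{enumerate}
\end{lemma}

\begin{proof}
By continuity assume $y>0$. Put $A=1/(4\sinh^2\frac y2)$ and $B=1/(4\sinh^2\frac{qy}2)$, so that $\sigma^2=A-q^2B$. The monotonicity holds because $x/\sinh x$ and $x^3\cosh x/\sinh^3x$ decrease. With $x^2=(q^2-1)/(4A)$, the Chebyshev expansion
$$\frac A{q^2B}=\sum_{j\ge0}\frac{2^{2j+1}}{(2j+2)!}\prod_{i=1}^j\frac{q^2-i^2}{4A}$$
lies between $1+x^2/3$ and $\sinh^2x/x^2$. So the product in part 1 lies between $1$ and $(1-x^2/\sinh^2x)(1+3/x^2)$. The latter is at most $5/4$, because
$$\Big(3-\frac{x^2}4\Big)\frac{\sinh^2x}{x^2}\le3+\frac{3x^2}4+\frac{x^4}{20}-\frac{x^8}{2700}\le3+x^2.$$

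Let $\varphi$ be the characteristic function of $\xi-\mathbb E\xi$. We claim that
\begin{equation}\label{char}
|\varphi(\eta)|^2=\frac{1+4B\sin^2(q\eta/2)}{1+4A\sin^2(\eta/2)}\le\frac1{1+4\sigma^2\sin^2(\eta/2)}.
\end{equation}
As $\sigma^2\le(q^2-1)/12$, it suffices to show that $q^2\csc^2qt-\csc^2t\ge(q^2-1)/3$ for $|t|\le\pi/2$. The left side equals $\sum_{j=1}^{q-1}\csc^2(t+j\pi/q)$. It is even and convex for $|t|<\pi/q$, with equality at $0$. For $|t|\ge\pi/q$ it is at least $3q^2/4$. This proves the claim.

Now insert (\ref{char}) in the Fourier inversion formula, and put $t=\sin(\eta/2)=x/(2\sqrt V)$. The bound $(1+x^2/n)^{-n/2}$ is decreasing, so we may replace $d\arcsin t$ by $d(t+0.571t^3)$. Moreover,
$$\int_{\mathbb R}x^{2j}\Big(1+\frac{x^2}n\Big)^{-n/2}dx\le1.0051\sqrt{2\pi}\prod_{i=1}^j\frac{(2i-1)n}{n-2i-1}\qquad(0\le j\le5).$$
This gives part 2.

The fourth cumulant of $\xi$ is $A-q^4B+6\sigma^4+12\sigma^2q^2B\le\sigma^2+6\sigma^4$. So $m_3=\mathbb E|\xi-\mathbb E\xi|^3$ satisfies $\sigma^6\le m_3^2\le\sigma^4+9\sigma^6$. If $\sigma|\eta|\le1/2$, then $\Re\varphi\ge7/8$ and $|\Im\varphi|\le m_3|\eta|^3/6$. Hence
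$$\Re\varphi^n\ge|\varphi|^n\Big(1-\tfrac12\big(\tfrac4{21}nm_3\eta^3\big)^2\Big).$$
This also holds for $\sigma|\eta|>1/2$, where the bracket is below $-1$. Integrate over $[-\pi,\pi]$. For the first term use $|\varphi|^2\ge1-\sigma^2\eta^2$ on $|\eta|\le9/\sqrt V$. For the second use (\ref{char}) as before, with $(\arcsin t)^7\le t^7(1+\frac76t^2+21.5t^4)$. For $V\ge8.3$ we obtain
$$\sqrt{2\pi V}P(m)\ge0.995-0.296\Big(\frac1V+\frac9n\Big)\Big(1+\frac{2.75}V+\frac{148}{V^2}\Big),$$
which gives part 3.
\end{proof}

\subsection{The case $k\ge10$}

Put $\bar r=re^y=r+n/u$ and $\gamma=1/r+1/\bar r$. Then $r\le Q\le\bar r$, and (\ref{kappa}) gives
$$\kappa\ge\max\Big(2,\frac{200}{r(r+20)}\Big),\qquad \frac1r\le\gamma\le\frac2r,\qquad \gamma^2=\frac{\kappa^2}{u^2}+\frac{4\kappa}n\le\frac{\kappa^2}{50}.$$
For $Q+j\ge q_c$, let $y_j=\log\frac{\bar r+j}{r+j}$. This solves (\ref{saddle}) for $q=Q+j$ with $u$ kept fixed. For these values of $q$ and $y_j$, let $V_j$ and $P_j=P(kq-c)$ be as in Section 4.2, with $P_j=1$ if $q=1$. Then $L_c(q)=e^{\Psi(q,y_j)}P_j$.

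The function $kt+n\log(1-e^{-t})$ is concave and has slope $u$ at $t=Y$. Replacing it by its tangent gives
$$\Psi(q,y_j)\le\text{const}+(uq-c)y_j-n\log(1-e^{-y_j}),$$
with equality for $j=0$. The right side has derivative $uy_j$ with respect to $j$. Therefore
$$\frac{a_{Q+j}}{a_Q}\le\frac{P_j}{P_0}e^{-I_j},\qquad I_j=\int_0^j\frac{\kappa\,(j-t)\,dt}{(1+t/r)(1+t/\bar r)}\ge\kappa\Big(\frac{j^2}2-\frac{\gamma j^3}6\Big).$$
Put $t_j=\sqrt{2\pi V_0}\,P_je^{-I_j}$. It suffices to show that $\sum_{j\text{ odd}}t_j<t_0$.

For $Q+j\ge2$, Lemma~\ref{llt} gives
\begin{equation}\label{t1}
t_j\le1.006\Big(1+\frac{0.44}{V_j}\Big)\sqrt{\frac{V_0}{V_j}}\,e^{-I_j},\qquad \frac1{V_j}\le\frac{0.1}{r+j}+\frac{0.06}{(Q+j)^2-1}.
\end{equation}
Here $V_0/V_j\le1$ for $j>0$, and $V_0/V_j\le\frac54\rho_j$ for $j<0$, where
$$\rho_j=\max\Big(\frac{r\bar r}{(r+j)(\bar r+j)},\ \frac{Q^2-1}{(Q+j)^2-1}\Big).$$
The lemma also gives $V_0\le\min\big(\kappa r^2(1-e^{-y})^{-2},\,\kappa r^4e^{3y}/12\big)\le2.28\kappa r^4$, by splitting at $y=1.1$. So for all $j$,
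\begin{equation}\label{t2}
t_j\le3.8\,r^2\sqrt\kappa\,e^{-I_j}.
\end{equation}

The odd $j$ with $|j|\ge3$ contribute less than $0.01$. Indeed $I_3\ge\kappa r(3-r\log(1+3/r))\ge6$, so $I_j\ge2j$ for $j\ge3$ by convexity. For $j\le-3$ and $|j|\ge r/2$, (\ref{t2}) gives $t_j\le21.5j^2e^{-7j^2/6}$. For $j\le-3$ and $|j|<r/2$, we have $\rho_j\le35/8$ and $t_j\le2.4e^{-j^2}$. It remains to compare $t_1+t_{-1}$ with $t_0$.

\begin{enumerate}
\item Let $r>3$. Then $Q\ge4$ and $V_0\ge26$, so $t_0\ge0.96$. Also $I_1\ge0.905$, so $t_1\le0.42$. By (\ref{t1}),
$$t_{-1}\le1.154\sqrt{\rho_{-1}}\,e^{-\kappa(1/2+\gamma/6)}\le0.52.$$
To check the last step, note that the first entry of $\rho_{-1}$ is at most $e^{1.22\gamma}$, with $\gamma\le2/3$. The second entry is $15/8$ for $Q=4$, where $\kappa\ge25/12$ and $\gamma\ge1/4$. It is $8/5$ for $Q=5$, where $\gamma\ge1/5$. It is at most $35/24$ for $Q\ge6$.
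\item Let $r\le3$. Then $V_0\ge8.3$, so $t_0\ge0.82$. Also $\kappa\ge8.69/r$, $I_1\ge\kappa(\frac12-\frac1{3r})$ and $I_{-1}\ge\kappa(\frac12+\frac1{6r})$.
\begin{enumerate}
\item If $r\le1.5$, then $t_1\le0.25$ and $\kappa\ge6.2$, and (\ref{t2}) gives $t_{-1}\le0.49$.
\item If $r>1.5$ and $Q\ge3$, then $t_1\le0.34$. Also $\rho_{-1}\le\max(r^2/(r-1)^2,8/3)$, and (\ref{t1}) gives $t_{-1}\le0.42$.
\item If $r>1.5$ and $Q=2$, then $t_1\le0.34$. Also $u>2c\ge20$, so $\kappa\ge8.3$, and (\ref{t2}) gives $t_{-1}\le0.42$.
\end{enumerate}
\end{enumerate}
In each case $t_1+t_{-1}+0.01<t_0$. This proves Proposition~\ref{outer}. \qed

\section{Proof of Proposition \ref{inner} for $\delta\le1/2$ by inclusion-exclusion}

This section applies to every $c$ with $k\le c\le l$.

\begin{lemma}\label{delta}
Let $k\ge10$ and $\kappa\le2$. If $y\ge0.8$, then $\delta<1/2$. If $\delta\le1/2$, then $\delta y\le0.029k$, $\delta Y\le0.142k$ and $k\le0.22n$.
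\end{lemma}

\begin{proof}
Let $y\ge0.8$ and $p=ry$. From $\kappa\le2$ we get $r\ge\max(10e^{-y/2},5(1-e^{-y}))$, so $r\ge4$ and $p\ge5.36$. We have
$$\frac{\delta y}u=p\,\frac{e^y-1}{e^Y-1}\le pe^{y-Y},\qquad Y\ge p+y-\frac{\delta y}u\ge p.$$
This gives first $\delta y/u\le pe^{-3p/4}<0.1$, and then $\delta y/u\le pe^{0.1-p}<0.028$. So $Y\ge p+y-0.028$. As $n\le2p^2e^y/y^2$, it follows that $\delta<0.44$. Also
$$\delta Y/u=p\beta(Y)/\beta(y)\le1.003\,p(0.69p+1)e^{0.028-p}<0.13.$$

Now let $\delta\le1/2$, so that $Y\ge\log401$. If $y\le0.8$, then $uY\ge n\beta(0.8)$, so $\delta Y/u\le Y\beta(Y)/\beta(0.8)<0.138$ and $\delta y/u<0.02$. In both cases $u\le1.024k$, and the bounds on $\delta y$ and $\delta Y$ follow. If $k>0.22n$, then $y\le\sqrt{2n}/k<0.46$. This gives $k\le n\beta(-y)/Y<0.21n$, a contradiction.
\end{proof}

Assume that $\kappa\le2$, $\delta\le1/2$ and $\Theta=\pi Q$. Put $a=w/k$ and $x=e^{-a}$. We measure the terms of (\ref{roots}) in units of $\frac2k|g(z_0/k)|$.

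\subsection{The leading term}

The two terms with $i=0$ and $\theta=\pm\pi$ add up to $\frac2k\Re g(z_0/k)$. For $k\le9$ this is $(-1)^Q$ in our units.

Let $k\ge10$ and $1/u\le v\le1/k$. Lemma~\ref{beta} gives $|\Im\chi(z_0v)|\le\pi v\max(c,n\beta(y))\le\pi v\,uY$. So the arguments of $g(z_0/k)$ and $g(z_0/u)$ differ by at most $\pi\delta Y/k<0.447$. The leading term therefore has sign $(-1)^Q$ and size greater than $0.9$. We show that the other terms total less than $0.9$.

For $k=2$ they total at most $nx^2(1+x^2)^{-n/2}<0.75$. For $k=3$, the condition $\kappa\le2$ gives $nx\ge4.3$, and they total at most
$$\tfrac32(1+x)^{-n/2}\big(\tfrac13+nx^{3/2}+\tfrac12n^2x^6\big)<0.2.$$
So let $k\ge4$.

\subsection{The terms with $i\le k/2$}

Put $d=ai/j=w/j-a$. Since $\Lambda'\le1/2$, Lemma~\ref{delta} and (\ref{kappa}) give
\begin{equation}\label{206}
4j^2\sinh^2(w/2j)\le2.06\,ne^d.
\end{equation}
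For $2m+1\le j$, the quantity $4j^2\sin\frac{m\pi}j\sin\frac{(m+1)\pi}j$ increases with $j$, so it is at least $13m(m+1)$. Hence, for $\theta=(2m+1)\pi$,
$$\Big|\frac{g((w+\ii\theta)/j)}{g(z_0/j)}\Big|\le\Big(1+\frac{13m(m+1)}{2.11\,ne^d}\Big)^{-n/2}.$$
For $i=0$ the sum over $m\ge1$ is below $0.003$. In general it is below $0.121e^d$, because $t(1+2t/n)^{-n/2}\le0.37$.

Next we compare $g(z_0/j)$ with $g(z_0/k)$. With $\zeta=z_0/k$, write
$$\frac{1-e^{-z_0/j}}{1-e^{-z_0/k}}=1+P(\zeta),\qquad P(\zeta)=e^{-\zeta}\,\frac{1-e^{-\zeta i/j}}{1-e^{-\zeta}}.$$
Lemma~\ref{beta} gives $|\arg P(\zeta)|\le\pi/k$. Concavity of $\sin$ and convexity of $\sinh$ give $|P(\zeta)|\ge P(a)$. So $|1+P(\zeta)|\ge(1+P(a))^{\cos(\pi/k)}$.

As a function of $t=i/k\in[0,\frac12]$, the derivative of $\log(1+P(a))$ is $b\beta(b)/a$ with $b=a/(1-t)$. This is unimodal, so its average over $[0,t]$ is least at $t=0$ or $t=\frac12$. Thus
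$$\log(1+P(a))\ge\tfrac ik\,\psi(a),\qquad \psi(a)=\min\big(\beta(a),\,2\log(1+e^{-a})\big).$$
Consequently
\begin{equation}\label{lambda}
\binom ni\Big|\frac{g(z_0/j)}{g(z_0/k)}\Big|\le\frac{\lambda^i}{i!}e^{-id},\qquad \lambda=n\exp\Big(-\frac{ca+n\psi(a)\cos(\pi/k)}k\Big).
\end{equation}
So the terms with $1\le i\le k/2$ total at most
$$\mathcal N=\sum_{1\le i\le k/2}\frac kj\,(e^{-d}+0.121)\frac{\lambda^i}{i!}.$$
Note that $\psi=\beta$ on $[0,1]$, and that $\cos(\pi/k)/k$ decreases for real $k\ge4$. There are three cases.

\begin{enumerate}
\item Let $a\le1$ and $k\ge\sqrt{2n}$. As $t\chi(t)$ increases on $[0,1]$, we have $\chi(a)/k\ge Y\ge\log(2n+1)$. Also $\cos(\pi/k)\ge1-\pi^2/(4n)$. So $\lambda\le0.54$, and $\mathcal N\le0.86$ because $k\ge20$.
\item Let $a\le1$ and $k<\sqrt{2n}$. Then $\lambda\le ne^{-1-0.406\sqrt n}<0.24$ and $\mathcal N\le0.65$.
\item Let $a\ge1$. Put $k_*=\sqrt{2.06n}/(2\sinh\frac a2)$, so that $k_*\ge k$ by (\ref{206}). Put $r_*=\sqrt{n/2.06}\,e^{-a/2}=k_*(1-x)/2.06$. The function $\omega=(e^a-1)\psi(a)$ is increasing, and
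$$\lambda\le2.06\,r_*^2\exp\big(-r_*\omega\cos(\pi/k_*)\big).$$
This gives the following bounds.
\begin{center}
\begin{tabular}{l|ccc|c}
range & $k_*\ge$ & $r_*\ge$ & $\omega\ge$ & $\lambda\le$\\ \hline
$1\le a\le1.25$ & 15 & 5.27 & 1 & 0.42\\
$1.25\le a\le2$ & 8.6 & 3.62 & 1.25 & 0.42\\
$2\le a\le2.6$ & 5.9 & 2.68 & 1.62 & 0.42\\
$a\ge2.6$ and $k_*\ge5$ & 5 & 2.24 & 1.78 & 0.42\\
$k_*<5$, so $k=4$ and $a>2.9$ & 4 & 1.83 & 1.83 & 0.65
\end{tabular}
\end{center}
Since $\frac kje^{-d}\le1$, the first four rows give $\mathcal N\le1.242(e^{0.42}-1)<0.65$. The last row gives $\mathcal N\le0.51$ directly.
\end{enumerate}

\subsection{The terms with $i>k/2$}

By Lemma~\ref{beta}, $|1-e^{-z_0/j}|$ decreases for real $j\ge2$. It is also larger at $j=1$ than at $j=2$. Comparing with $j=k/2$, we see that these terms total at most
$$\mathcal F=\frac k2\,|1+e^{-z_0/k}|^{-n}\sum_{i=0}^k\binom nix^{2i}.$$
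Here $|1+e^{-z_0/k}|\ge\max(1+0.7x,\,0.9238(1+x))$.

For $x\ge0.6$, bound the sum by $3^{0.22n}(1+x^2/3)^n$. For $x\le0.6$, bound it by $(1+x^2)^n$. If $x\ge0.1$, this gives $\mathcal F\le0.11n\cdot0.965^n<0.02$. If $x\le0.1$, then $nx\ge0.393k^2$ by (\ref{206}), and $\mathcal F\le\frac k2e^{-0.57nx}<0.06$.

In every case $0.003+\mathcal N+\mathcal F<0.9$, as required. \qed

\section{Proof of Proposition \ref{inner} for $\delta>1/2$ by a contour integral}

Now $k\ge10$, $w\le\sqrt{2n}$ and $Y\le Y_0:=\log(2n+1)$. By Lemma~\ref{delta}, $y<0.8$. Put
$$v_0=1/u,\qquad k'=k-1,\qquad l'=l-1,\qquad N=n-2,\qquad s=k'l'/\sqrt N.$$

\subsection{The range of the parameters}

\begin{lemma}\label{par}
Let $c\in\{k,l\}$.
\begin{enumerate}
\item We have $k\ge1.7363\sqrt n$. Hence $k\ge25$ and $s\ge1.46n$.
\item If $|t-y|\le0.072$, then $\pi n|\mu-t/6|\le0.62s$.
\item If $-w/l\le t\le w/k$, then $|\mu-0.17t|\le1/2$.
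\item We have $u(1-e^{-Y})e^{-\beta(Y)}R(y)^{1/n}\ge1.55|z_0|$.
\end{enumerate}
\end{lemma}

\begin{proof}
The convex function $kt+n\beta(t)$ takes the value $\chi(y)$ at $Y$, which is at least its value at $y$. So it increases on $[Y,Y_0]$. Put $\tilde y=y$ if $c=k$, and $\tilde y=-y$ if $c=l$. We obtain
\begin{equation}\label{klow}
k\ge n\,\frac{\beta(\tilde y)-\beta(Y_0)}{Y_0-\tilde y},\qquad \beta(Y_0)=\frac{Y_0}{2n}<0.015.
\end{equation}
The right side decreases in $\tilde y$. So $k\ge0.6377n/(Y_0-0.8)$, which gives part 1. If $\tilde y\le-0.52$, then (\ref{klow}) gives $k\ge2.75\sqrt n$, contradicting $y\le\sqrt{2n}/k$. So $-0.52<\tilde y<0.8$.

In part 2, $|\mu-t/6|=|\frac12-\frac kn-\tilde t/6|$ with $|\tilde t-\tilde y|\le0.072$. If the expression inside is negative, it is at least $-0.15$, which is enough. Otherwise it is at most $\alpha-k'/N$, where $\alpha=0.512-\tilde y/6$. By (\ref{klow}),
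$$\frac{\pi n}s\Big(\alpha-\frac{k'}N\Big)=\frac{\pi n}{\sqrt N}\Big(\frac\alpha{k'}-\frac{1-\alpha}{l'}\Big)\le\frac\pi{\sqrt N}\Big(\frac{\alpha(Y_0-\tilde y)}{\beta(\tilde y)-0.048}+\alpha-1\Big).$$
The right side decreases in $n$. For $n=200$ the bracket stays below $2.77$ on $[-0.52,0.8]$. This gives part 2.

For $c=k$, part 3 follows from $0.17w/l\le k/n$ and $w\le k$. For $c=l$, (\ref{klow}) gives $k\ge n/Y_0-\frac12\ge0.6n^{3/4}$, so $0.17w/k\le k/n$.

For part 4, put $t=\chi(y)/n$. Then $u=nt/Y$ and $R(y)^{1/n}=e^{1-t+y\Lambda'(y)-\Lambda(y)}\ge e^{1-t}$. The function $(1-e^{-Y})e^{-\beta(Y)}/Y$ is decreasing. So the left side of part 4, divided by $|z_0|$, is at least
$$\frac{0.9826\,n}{Y_0\sqrt{2n+\pi^2}}\cdot te^{1-t}.$$
We always have $0.65\le t\le1.29$, and $t\ge0.74$ for $n\le250$ by part 1. The two factors are at least $1.619$ and $0.959$ for $n\le250$. They are at least $1.74$ and $0.92$ for $n\ge250$.
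\end{proof}

\subsection{Choice of the line}

For $-1/l<v<1/k$, put
$$\Pi(v)=\prod_{j=-l}^k\frac1{1-jv},\qquad b_j(v)=\frac j{1-jv},\qquad M=\int_{-l}^kb_j(v_0)\,dj=u^2Y-nu=-w\frac{R'(y)}{R(y)}.$$
Let $E_j$ be independent standard exponential variables, and let $p$ be the density of $\sum_jjE_j$. It is log-concave. The function $e^{vx}p(x)/\Pi(v)$ is the density of $\sum_jb_j(v)E_j$.

We choose $v$ so that this density has its mode at $M$. That is, we take $v_1=-p'(M)/p(M)$. It lies in $(-1/l,1/k)$, since $p+kp'$ and $p-lp'$ are positive densities. Put $K=e^{v_1M}p(M)$, and define a complex measure $\nu$ on $\mathbb R$ by
$$\Pi(v_1+\ii\tau)\,d\tau=2\pi Ke^{\ii M\tau}\,d\nu(\tau).$$
Fourier inversion at the mode gives
\begin{equation}\label{mom}
\int d\nu=1,\qquad\int\tau\,d\nu=0,\qquad\int\tau^2\,d\nu\ge0.
\end{equation}
A density with variance $\sigma^2$ has maximum at least $1/(\sqrt{12}\,\sigma)$. Hence
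\begin{equation}\label{K}
K\ge\frac{\Pi(v_1)}{\sqrt{12}\,\sigma},\qquad \sigma^2=\sum_jb_j(v_1)^2.
\end{equation}
We use the variables $X=s\tau$ and $T=0.72|X|/\sqrt N$.

\begin{lemma}\label{line}
We have $|v_1-v_0|\le1.04/s$. Moreover,
$$|d\nu|\le0.552\,\sqrt{1+2D}\;e^{-D}\,\frac{dX}{|X|}$$
holds both for $D=D_0:=0.47\min(X^2,24)$ and for $D=D_1:=\frac N2\log(1+T^2)$.
\end{lemma}

\begin{proof}
Let $\sum'$ run over the $N$ nonzero $j$ with $-l<j<k$. For $1\le i\le k'$ and $1\le j\le l'$, either $j\le b_i(v)$ or $i\le|b_{-j}(v)|$. Count these pairs, as in the proof of Young's inequality. We get numbers $0\le a_j\le\min(|b_j(v)|,l')$ with $\sum'a_j=k'l'$. In particular $\sum'b_j(v)^2\ge s^2$ for every $v$.

Let $\phi$ be the density of $\sum b_jE_j$, where $b_j=b_j(v_1)$. Let $\phi_j$ be its convolution with the law of $b_jE_j$. Laplace transforms show that $x\phi=\sum b_j\phi_j$ and $b_j\phi_j'=\phi-\phi_j$. Differentiating the first identity at the mode, we find that the numbers $1-\phi_j(M)/\phi(M)\ge0$ have sum $1$. So $\sum b_j-M$ is a convex combination of the $b_j$. Thus
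$$\sum_{j<k}b_j(v)\le M\le\sum_{j>-l}b_j(v)$$
for $v=v_1$. The same holds for $v=v_0$, since $b_j$ increases with $j$.

Call the two points $v_-\le v_+$, and suppose $h=v_+-v_->0$. We have $b_j(v_+)-b_j(v_-)=hb_j(v_-)b_j(v_+)\ge h\,b_j(\frac{v_-+v_+}2)^2$. So
$$hs^2\le b_k(v_-)+|b_{-l}(v_+)|\le\frac1h+\frac{kl}n.$$
The last step holds because the reciprocals of the two summands exceed $h$ and have sum $h+n/(kl)$. As $kl/n\le0.075s$, we get $hs\le1.04$.

Now let $t_j=\tau^2b_j^2$, and let $t_*$ be the largest of them, which is $t_k$ or $t_{-l}$. Let $D$ be half the sum of $\log(1+t_j)$ over the other indices. Then $\sigma^2\tau^2\le(1+t_*)(1+2D)$. With (\ref{K}), this gives the stated bound for this $D$. Since $\sqrt{1+2D}\,e^{-D}$ decreases, it remains to show that $D\ge D_0$ and $D\ge D_1$.

For $t_0\le1$, the function $\log(1+t^2)$ lies above its tangent at $t_0$ on $[0,1/t_0]$. Apply this to the numbers $|\tau|a_j$, whose mean is $t_0=|X|/\sqrt N$. For $X^2\le k'$ we get $D\ge\frac N2\log(1+X^2/N)$. Since $k'\ge24$ and $D$ increases with $|\tau|$, we have $D\ge D_0$.

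Let $\vartheta=k'/l'$ and $\omega(j)=\vartheta((k'-j)/N)^{\vartheta-1}$. The function $\omega(j)(1-jv_1)$ has mean $1$ on $[-l',k']$, so its logarithm has mean at most $0$. Also $\sum'\log|b_j|\ge\int_{-l'}^{k'}\log|b_j|\,dj$. So the geometric mean of these $|b_j|$ is at least
$$\frac{k'l'}N\,(1+\vartheta)\,\vartheta^{\vartheta/(1+\vartheta)}e^{-\vartheta}\ge0.72\,\frac{k'l'}N.$$
Jensen's inequality now gives $D\ge D_1$.
\end{proof}

Put $y_1=wv_1$. Lemmas \ref{par} and \ref{line} give $|y_1-y|\le0.072$, $w|y_1-y|\le1.43$ and $n(y_1-y)^2\le1.02$.

\subsection{Reduction to an integral}

Let $\theta>0$ be an odd multiple of $\pi$, and put $z=w+\ii\theta$ and $v=v_1+\ii\tau$. When $|z|<1.89k$, let
$$I=\{\tau:|zv|\le1.9\},\qquad H(\tau)=R(zv)e^{\ii M\tau},\qquad Z_\theta=n!\,Kz^{-n}\int_IH\,d\nu.$$
There are at most $0.16n$ such $\theta$. Our unit is now $\mathcal A=n!\,K|z_0|^{-n}|R(z_0v_1)|$. Note that $|R(z_0v_1)|\ge R(y_1)$.

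\begin{lemma}\label{trunc}
We have $\big|S_c(w)-2\Re\sum_\theta Z_\theta\big|\le0.08\,\mathcal A$.
\end{lemma}

\begin{proof}
Put $G=1.356^n/\binom nk$. For $\zeta=a+\ii b$ with $|b|\le\pi$,
$$\binom nc|g(\zeta)|\le\Big(\frac{1+e^{-a}}{|1-e^{-\zeta}|}\Big)^n=\Big(1-\frac{\cos^2(b/2)}{\cosh^2(a/2)}\Big)^{-n/2}\le\coth^n\frac{|\zeta|}2.$$
Here we used $\cosh(|\zeta|/2)\le e^{b^2/8}\cosh(a/2)$ and $\cos(b/2)\le e^{-b^2/8}$. So $|g|\le G$ in this strip when $|\zeta|\ge1.89$.

Let $\hat g$ be the principal part of $g$ at $0$. Its residue is $f_c(0)=0$. Cauchy's estimates give $|\hat g(\zeta)|\le(n-1)G(1.89/|\zeta|)^2$ for $|\zeta|\ge1.89$. By the maximum principle, $|g-\hat g|\le nG$ in the whole strip.

Group the terms of (\ref{roots}) by $\theta>0$, pairing complex conjugates. A term with $\theta=\pi j$ gets weight $\frac12$. Let $h_k=\sum_{j\le k}1/j$. If $|z|\ge1.89k$, the group has modulus at most $h_k1.356^n$. Otherwise it differs by at most $nh_k1.356^n$ from
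$$\sum_{j=1}^k(-1)^{k-j}\binom n{k-j}\frac{\hat g(z/j)}j=\frac{n!}{2\pi}\int_{\mathbb R}\Pi(v)v^n\hat g(zv)\,d\tau.$$
This identity follows by taking residues at $v=1/j$. Replacing $\hat g$ by $g$ and $\mathbb R$ by $I$ gives $Z_\theta$.

To estimate the difference, move the integral of $g-\hat g$ from $I$ to the two segments joining its ends to $v=0$. On these segments, and on the line outside $I$, we have $|\Im v|\ge|v|/10$. We claim that there
$$n!\,|v^n\Pi(v)|=\binom nk\prod_{j\ne0}\frac{|jv|}{|1-jv|}\le10\binom nk.$$
The factors $j=k$ and $j=-l$ have product at most $10$. For real $v\in(-1/l,1/k)$, the product of the others is at most its value at $1/k$ or at $-1/l$, and both values are at most $1$. On a vertical line, the logarithm of this product is a convex function of $|v|^{-2}$ that vanishes at $0$. This proves the claim.

So the difference is at most $\frac{10}{2\pi}\cdot\frac{1.9(2+\pi)}{|z|}\,n\,1.356^n\le5n\,1.356^n$. The total error is therefore at most $(k+1)n(h_k+5)1.356^n\le\frac{n^3}{30}1.356^n$.

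It remains to bound $\mathcal A$ from below. Put $J(v)=-\int_{-l}^k\log(1-jv)\,dj$. Suppose $v_1\ge0$; the other case is symmetric. Comparing a sum with an integral gives $(1-kv_1)\Pi(v_1)\ge e^{J(v_1)}/(e(n+1))$. Also $(1-kv_1)\sigma\le\sqrt{n^3/3}$. Since $J$ is convex and $\Lambda''\le1/12$ on $\mathbb R$,
$$J(v_1)\ge J(v_0)+M(v_1-v_0),\qquad R(y_1)\ge0.95\,R(y)e^{-M(v_1-v_0)}.$$
Stirling's bound gives $n!\,e^{J(v_0)}\ge\sqrt{2\pi n}\,\big(u(1-e^{-Y})e^{-\beta(Y)}\big)^n$. By (\ref{K}) and Lemma~\ref{par}(4), we obtain $\mathcal A\ge0.4\cdot1.55^n/n^2$. Finally, $\frac{n^5}{12}(1.356/1.55)^n<0.08$.
\end{proof}

\subsection{The terms with $\theta\ge3\pi$}

For $|\zeta|\le1.9$ we have $|\Lambda''(\zeta)-\frac1{12}|\le|\zeta|^2/200$, and hence $|R'/R|\le0.67n$. For real $\zeta$ in this range, $\Lambda''\ge0.07$. For $\zeta=a+\ii b$ in this range,
$$\Re\Lambda(\zeta)\ge\Lambda(a)+\log\frac{\sin(b/2)}{b/2}\ge\Lambda(a)-0.043b^2.$$
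The first inequality follows from $\csc^2\frac b2-4/b^2\ge\frac13\ge4/a^2-\sinh^{-2}\frac a2$.

For $\zeta=zv$ we have $a=y_1-\theta\tau$ and $b=\theta v_1+w\tau$. With $P=\theta|\tau|$, we get
\begin{equation}\label{U}
\frac1n\log\frac{|H(\tau)|}{R(y_1)}\le\eta P-0.035P^2+0.043(\theta^2v_1^2+w^2\tau^2),
\end{equation}
where $\eta=|\mu-\Lambda'(y_1)-0.086y_1|$. Now $\Lambda'(y_1)+0.086y_1$ lies between $y_1/6$ and $0.17y_1$. So Lemma~\ref{par} gives $\eta\le1/2$ and $n\eta\le0.2s$.

Let $U$ be the maximum of the left side of (\ref{U}) over $[-|\tau|,|\tau|]$. On $I$ we have $P^2+\theta^2v_1^2+w^2\tau^2\le1.9^2$. Hence
\begin{equation}\label{U2}
U\le0.824,\qquad nU\le0.2\,\theta|X|+0.015\,\theta^2+0.0404X^2.
\end{equation}
Put $\xi=\theta/\sqrt{2n}$ and
$$\Sigma=\tfrac12\log\big((1+\xi^2)(1+T^2)\big),\qquad \Omega=e^{nU}(1+\xi^2)^{-n/2}\sqrt{1+2D_1}\,e^{-D_1}.$$
Call a pair $(\theta,\tau)$ with $\tau\in I$ \emph{near} if $\Sigma\le0.26$, and \emph{far} otherwise.

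\begin{lemma}\label{omega}
For near pairs, $\Omega\le\sqrt{1+0.52X^2}\,\exp(-0.175\theta^2+0.2\theta|X|-0.157X^2)$. For far pairs, $\Omega\le\sqrt{2n+1}\,e^{-0.096n}$.
\end{lemma}

\begin{proof}
The first bound follows from (\ref{U2}), since $\log(1+t)\ge0.762t$ for $0\le t\le e^{0.52}-1$.

For the second, note that $\Omega\le\sqrt{1+2n\Sigma}\,e^{n(U-0.99\Sigma)}$. If $\Sigma\ge0.95$, use $U\le0.824$. Otherwise put $E=e^\Sigma-1<1.6$. Then $\xi T\le E$ and $\xi^2+T^2=E^2+2E-(\xi T)^2$. In (\ref{U}) we have $\eta P\le0.393\,\xi T$ and $0.035P^2\ge0.14(\eta P)^2$. So
$$U\le0.393\,\xi T-0.0216(\xi T)^2+0.078(\xi^2+T^2)\le0.549E-0.0216E^2.$$
The function $0.99\Sigma-0.549E+0.0216E^2$ is concave in $\Sigma$ on $[0.26,0.95]$, and it exceeds $0.096$ at both ends.
\end{proof}

The derivative of $\log H$ has modulus
$$\Big|\ii\theta\frac{R'}R(zv)+w\Big(\frac{R'}R(zv)-\frac{R'}R(y)\Big)\Big|\le\min\big(1.34n|z|,\ s(0.63\theta+0.1|X|)\big).$$
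For the second bound use $|\Lambda''|\le0.102$ and $w|zv-y|\le1.9\theta+2n|\tau|+1.43$. Since $w^2\le2n$, we also have $|z_0/z|^n\le e^{\pi^2/4}(1+\xi^2)^{-n/2}$. So for all $\theta$, including $\theta=\pi$,
\begin{equation}\label{diff}
\Big|\frac{z_0}z\Big|^n\frac{|H(\tau)-H(0)|}{|R(z_0v_1)|}\,|d\nu|\le6.6\,\Omega\cdot\min\big(1.34n|z|\,d\tau,\ (0.63\theta+0.1|X|)\,dX\big).
\end{equation}
Write $\int_IH\,d\nu=H(0)\nu(I)+\int_I(H-H(0))\,d\nu$. In units of $\mathcal A$, we get three contributions.
\begin{enumerate}
\item The far pairs in (\ref{diff}), for all $\theta$, contribute at most
$$0.16n\cdot6.6\cdot5.1n\sqrt{2n+1}\,e^{-0.096n}<0.02.$$
\item The near pairs with $\theta\ge3\pi$ contribute at most
$$6.6\sum_{\theta\ge3\pi}\int_{\mathbb R}(0.63\theta+0.1|X|)\sqrt{1+0.52X^2}\;e^{-0.175\theta^2+0.2\theta|X|-0.157X^2}dX<0.1.$$
Indeed, complete the square on each half-line and apply Cauchy--Schwarz. The term $\theta=3\pi$ is at most $6.6\cdot e^{-9.88}\cdot8.95\cdot30.4<0.093$, and the others total less than $10^{-7}$.
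\item Outside $I$ we have $|X|\ge s/(10k)\ge0.67$, so $|\nu(I)|\le3$ by Lemma~\ref{line}. By Lemma~\ref{omega} at $\tau=0$, the terms $H(0)\nu(I)$ with $\theta\ge3\pi$ contribute less than $0.001$.
\end{enumerate}

\subsection{The term $\theta=\pi$}

Let $v$ be real and between $v_0$ and $v_1$. Then $|z_0v|\le0.881$. The derivative of $z\Lambda'(zv)$ with respect to $z$ differs from $zv/6$ by at most $|zv|^3/150$. Integrating from $w$ to $z_0$ gives
$$\Big|z_0\frac{R'}R(z_0v)-w\frac{R'}R(wv)-\ii\pi n\Big(\mu-\frac{wv}6\Big)-\frac{\pi^2nv}{12}\Big|\le0.0144n.$$
By Lemma~\ref{par}(2), the imaginary part of $z_0\frac{R'}R(z_0v)$ has modulus at most $0.63s$. Integrating this from $v_0$ to $v_1$, we find
$$n!\,Kz_0^{-n}R(z_0v_1)=(-1)^Qe^{\ii\alpha}\mathcal A,\qquad|\alpha|\le0.63\cdot1.04,\qquad\cos\alpha>0.79.$$
The same estimate shows that $\Gamma=z_0\frac{R'}R(z_0v_1)+M$ satisfies $|\Re\Gamma|\le0.115s$ and $|\Gamma|\le0.645s$.

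On $I$, Taylor's formula gives $H(\tau)/H(0)=e^{\ii\Gamma\tau+B}$, where
$$|B|\le0.049X^2,\qquad|B-nz_0^2\tau^2/24|\le0.009X^2.$$
We compare this with $1+\ii\Gamma\tau+C\tau^2$, where $C=-\Gamma^2/2+nz_0^2/24$. By (\ref{mom}), the constant term integrates to $1$ and the linear term to $0$.

The quadratic term has almost the favorable sign. For real $a,b$ we have $\Re(e^{\ii\alpha}(a+\ii b)^2)\ge-b^2/\cos\alpha$. Hence $\Re(e^{\ii\alpha}C)\ge-0.01s^2$. As $\int\tau^2d\nu\ge0$, the quadratic term costs at most $0.01\int X^2|d\nu|$. On $I$, this cost and the Taylor remainder are together bounded by
$$\varepsilon(X)=e^{0.645|X|+0.049X^2}-1-0.645|X|-0.238X^2.$$
We integrate in three ranges.
\begin{enumerate}
\item For $X^2\le24$, use $D_0$ in Lemma~\ref{line}. Integrating the power series of $\varepsilon$ term by term gives at most
$$0.552\int_{\mathbb R}\Big(1+\frac1{2X^2}\Big)e^{-0.47X^2}\varepsilon(X)\,dX<0.552\,(0.70+0.15)<0.47.$$
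\item For the other near pairs, $\max(D_0,D_1)\ge\max(11.28,0.197X^2)$. They give at most
$$0.552\int_{X^2\ge24}e^{0.645|X|+0.049X^2-\max(11.28,\,0.197X^2)}\,dX<0.05.$$
\item For far pairs, and outside $I$, we have $|X|\ge15$. The difference $H-H(0)$ on far pairs was counted in Section 6.4. What is left is at most $\int_{|X|\ge15}X^2|d\nu|<0.001$.
\end{enumerate}
Adding the contributions of Section 6.4 and Lemma~\ref{trunc}, we obtain
$$\frac{(-1)^QS_c(w)}{2\mathcal A}>0.79-(0.47+0.05+0.001)-(0.02+0.1+0.001)-0.04>0.1.$$
This completes the proofs of Proposition~\ref{inner} and Theorem~\ref{main}. \qed

\section{Proof of Theorem \ref{half}: the half-open hypersimplex}

Define $L_c^-(q)$ and $L_c^+(q)$ like $L_c(q)$, but with $0\le x_n\le q-2$ and $0\le x_n\le q$, respectively. Then
$$i(\Delta'_{k,n},q-1)=L_k^-(q),\qquad i(\Delta'_{n-k,n},q-1)=L_{k+1}^-(q).$$
We use the second formula only for $2k<n$, so that $k+1\le l$. The two polytopes not covered, $\Delta'_{1,n}$ and $\Delta'_{n-1,n}$, have $h^*$-polynomials $1$ and $t$.

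Let a tilde denote the parameters $(n-1,k-1)$. Then $L_c^-=L_c-\tilde L_{c-1}$ and $L_c^+=L_c+\tilde L_c$. So the corresponding series satisfy $S_c^-(-w)=(-1)^nS_{n-c}^+(w)$. For $c\in\{k,k+1\}$, the numerator belonging to $L_c^-$ has lowest degree $2$ and highest degree $n-q_{n-c}$.

By the count in Section 3 and Theorem~\ref{li}, it suffices to prove Propositions \ref{outer} and \ref{inner} for $S_c^\pm$, for all $k\le c\le l$ and all large $n$. All limits below are uniform in $k$, $c$ and $q$.

\subsection{The case $\kappa>2$}

For $q\ge2$ we have
$$|L_c^\pm(q)-L_c(q)|\le\min(1/q,\,k/n)\,L_c(q).$$
To see this, note that the coefficients of $(1+\dots+x^{q-1})^{n-1}$ are symmetric and unimodal. So $x_n=q-1$ is the least frequent value in $L_c(q)$, and $x_n=q$ is no more frequent. The bound $k/n$ is Markov's inequality. For $q=1$ we have $0\le L_c^\pm(1)\le L_c(1)$.

The inequalities of Section 4 have enough room for this change if $k/n\le0.001$ or $Q\ge1000$. In the second case the terms $t_{-1},t_0,t_1$ change by less than $0.2\%$, and the others grow by a factor of at most $3/2$. In all remaining cases $\kappa\to\infty$ by (\ref{kappa}), so $\sum_{j\text{ odd}}t_j\to0$.

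\subsection{The case $\kappa\le2$ and $\delta\le1/2$}

Passing to $S_c^\pm$ multiplies each term $g(\zeta)$ of (\ref{roots}) by
\begin{equation}\label{factor}
1+\frac in\,(e^{\mp\zeta}-1).
\end{equation}
The terms with $i=0$ do not change. For $S_c^+$ the factor has modulus at most $1$, so Section 5 applies as it stands. For $S_c^-$ its modulus is at most $1+\frac ine^{w/j}$.

For $k=2$, the error becomes $x^{c-2}|(n-1)x^2-1|(1+x^2)^{-n/2}$, which is less than $1$. For $k=3$, it grows by at most $\frac32(1+x)^{-n/2}(1+nx^3)<0.2$. In both cases the leading term has size $1$.

Let $k\ge4$. The bound $\mathcal F$ at most doubles. By (\ref{lambda}), the terms with $i\le k/2$ grow by at most $k\lambda e^{\lambda+a}/(2n)$. If $a\le10$, both changes tend to $0$, because $k=O(n/\log n)$. If $a\ge10$, the second change is at most $1.04\lambda e^\lambda/k$ by (\ref{206}). The table in Section 5.2 then gives a total error below $0.85$ for $k\ge10$. It gives a total below $0.97$ for $k\le9$, where the leading term has size $1$.

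\subsection{The case $\kappa\le2$ and $\delta>1/2$}

As in the proof of Lemma~\ref{par}, $(k+\frac12)Y_0\ge\chi(y)\ge0.65n$ for every $c$. So $k$ is at least a constant times $n/\log n$. Hence $s/n\to\infty$ and $y\to0$, and Lemma~\ref{par} holds for all $c$ when $n$ is large. Section 6 then gives $(-1)^QS_c(w)>0.2\mathcal A$. It remains to show that $S_c^\pm(w)-S_c(w)=o(\mathcal A)$.

This difference is a sum of the form (\ref{roots}) for $(n-1,k-1)$, whose kernel is $(1-kv)\Pi(v)$. Apply the proof of Lemma~\ref{trunc} to it, with the same line and the same segments $I$. The error is $n^{O(1)}1.356^n=o(\mathcal A)$. By (\ref{factor}), the integrals are the $Z_\theta$ with $H$ replaced by $FH$, where
$$F(\tau)=-\frac{z(1-kv)}n\cdot\frac{e^{\mp zv}-1}{zv}.$$
On $I$ we have $|zv|\le1.9$ and $|z|<2k$, and $k/s=O(n^{-1/2})$. So $F$ and $dF/dX$ are both $O(n^{-1/2}\theta(1+|X|))$. Therefore (\ref{diff}) holds for $FH$ with this extra factor on the right.

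Now estimate all $\theta\ge\pi$ as in Section 6.4. By Lemma~\ref{omega}, the near pairs and the terms $F(0)H(0)\nu(I)$ contribute $O(n^{-1/2})\mathcal A$. The far pairs contribute $n^{O(1)}e^{-0.096n}\mathcal A$. This proves Theorem~\ref{half}. \qed

\end{document}
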